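\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\bR{{\bf R}}
\def\bC{{\bf C}}
\def\Alt{\mathrm{Alt}}
\def\Ind{\mathrm{Ind}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[An Exact Positivstellensatz]{Simple Groups and One-Ended Groups with an Exact Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

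\begin{document}

\onehalfspacing

\begin{abstract}
We construct continuum many finitely generated infinite simple groups for which every element of the group algebra that is positive in all unitary representations is a sum of hermitian squares. We also construct continuum many finitely generated one-ended groups for which positivity in the finite dimensional unitary representations already suffices. Both results hold for matrices over the group algebra and come with degree bounds. The groups are direct limits of virtually free groups. The main step is a method of adding relations to a virtually free group without losing any positive definite function of a given matrix size on a given finite set.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article brings together dilation theory and the theory of groups acting on trees to study a basic question of non-commutative real algebraic geometry. The theorem of Fej\'er and Riesz says that a nonnegative trigonometric polynomial in one variable is a hermitian square. For an arbitrary group $\Gamma$, a hermitian element $a\in\C[\Gamma]$ is positive semidefinite in all unitary representations if and only if $a+\epsilon$ lies in the cone $\Sigma^2\C[\Gamma]$ of sums of hermitian squares for every $\epsilon>0$, see \cite{NT}. Removing the $\epsilon$ is a delicate matter, and doing so even for special elements can have strong consequences, as in Ozawa's characterization of property (T) \cite{Oz}. Savchuk and Schm\"udgen \cite[Problem 5]{SS} asked for which groups it can always be removed. Netzer and Thom \cite[Section 6]{NT} proposed to study these groups, and above all the groups for which positivity in the \emph{finite dimensional} unitary representations already implies $a\in\Sigma^2\C[\Gamma]$.

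Few examples are known. Free groups and virtually free groups have both properties, by work going back to Schm\"udgen and McCullough \cite{Mc,NT}. We refer to \cite{MSZ} for the history and to \cite{JKLM} for sharp degree bounds for free products. Scheiderer proved that $\Z^2$ has both properties \cite{Sch06}, although without degree bounds \cite{Sch05}, and his theorem was recently extended to matrices \cite{DKMV}. Both properties fail in the presence of a subgroup $\Z^3$ \cite{Sch00} or $F_2\times F_2$ \cite{MSZ}. To our knowledge, every finitely generated example in the literature is virtually free or virtually $\Z^2$. So one may wonder: Is there a countable list of all finitely generated examples? Is there a non-amenable example with one end? Is there any difference between the two properties?

We answer these three questions. Our first main result (Theorem \ref{thm:simple}) shows that an exact Positivstellensatz can hold when there are no nontrivial finite dimensional representations at all.

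\begin{theorem*}
There are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated infinite simple groups $\Gamma$ such that every hermitian $a\in\C[\Gamma]$ that is positive semidefinite in all unitary representations lies in $\Sigma^2\C[\Gamma]$.
\end{theorem*}

The second main result (Theorem \ref{thm:rf}) concerns the smaller class of Netzer and Thom.

\begin{theorem*}
There are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated, one-ended, residually finite groups $\Gamma$ such that every hermitian $a\in\C[\Gamma]$ that is positive semidefinite in all finite dimensional unitary representations lies in $\Sigma^2\C[\Gamma]$.
\end{theorem*}

Both theorems hold for $a\in{\rm M}_k(\C[\Gamma])$. The supports of the squares, and in the second case the dimension to be tested, are bounded in terms of $k$ and the support of $a$. All of these groups contain non-abelian free subgroups. None of them is finitely presented, and we do not address the conjecture on surface groups in \cite{NT}.

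\vspace{0.2cm}

The groups are limits of sequences of epimorphisms between virtually free groups. Passing to a quotient usually creates new positive elements, and infinitely many small changes of this kind could destroy exactness in the limit. We arrange that the positive cone on any fixed support eventually does not change at all. Section \ref{sec:limits} explains why this suffices. The epimorphisms are folds and vertex morphisms of the kind Dunwoody used to construct inaccessible groups \cite{Du93,Du98}, see also \cite{Mi}. The new ingredient is Section \ref{sec:twist}: after a long Dehn twist, a certain fold retains every positive definite function of a given size on a given finite set. The fold also produces a finite simple subgroup that these functions do not detect. In Section \ref{sec:silent} we use this subgroup to impose many further relations for free, and in Section \ref{sec:main} we iterate.

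\section{Sums of Squares in Direct Limits}\label{sec:limits}

All groups are countable and all representations are unitary. Virtually free groups are understood to be finitely generated. They are precisely the fundamental groups of finite graphs of finite groups \cite{KPS}. In particular they are finitely presented and residually finite, and the class is closed under amalgamation over finite subgroups. The letters $E$ and $F$ always denote finite subsets of a group that contain the neutral element.

Let $P_k(G)$ be the set of positive definite functions $\Phi\colon G\to{\rm M}_k(\C)$. These are the \emph{coefficients} $\Phi(g)=V^*\pi(g)V$, where $\pi$ is a representation on a Hilbert space $H$ and $V\colon\C^k\to H$ is linear. A function $\Phi\colon F^{-1}F\to{\rm M}_k(\C)$ is called \emph{$F$-positive of size $k$} if the block matrix $(\Phi(g^{-1}h))_{g,h\in F}$ is positive semidefinite. We write $\Sigma^2_{F,k}$ for the cone of sums $\sum_i b_i^*b_i$, where the $b_i\in{\rm M}_k(\C[G])$ are supported in $F$. The following duality is standard, compare \cite{Ru}.

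\begin{lemma}\label{lem:dual}
Let $E\subset F\subset G$ and let $\mathcal F$ be a class of representations of $G$. Assume that every $F$-positive function of size $k$ agrees on $E$ with a coefficient of a member of $\mathcal F$. If $a=a^*\in{\rm M}_k(\C[G])$ is supported in $E$ and positive semidefinite in every member of $\mathcal F$, then $a\in\Sigma^2_{F,k}$.
\end{lemma}
\begin{proof}
The cone $\Sigma^2_{F,k}$ is a linear image of the cone of positive semidefinite Gram matrices of size $k|F|$. The trace of a Gram matrix equals the trace of the coefficient at $1$ of its image, so $\Sigma^2_{F,k}$ is closed. If it does not contain $a$, there is a hermitian linear functional $\varphi$ with $\varphi\geq0$ on $\Sigma^2_{F,k}$ and $\varphi(a)<0$. The function $\Phi(g)=(\varphi(e_{ij}\otimes g))_{i,j}$ is $F$-positive, so it agrees on $E$ with some $V^*\pi(\cdot)V$, where $\pi\in\mathcal F$. For $\xi=\sum_je_j\otimes Ve_j$ we get $\langle\pi(a)\xi,\xi\rangle=\varphi(a)<0$, a contradiction.
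\end{proof}

Next we recall why virtually free groups satisfy an exact Positivstellensatz. The result is known, see \cite{NT,MSZ,JKLM}, and we include a short proof of the version that we need.

\begin{lemma}\label{lem:vfree}
Let $G$ be virtually free and generated by elements of finite order. For every $E\subset G$ there are $F\supset E$ and $\nu\geq1$ such that every $F$-positive function of size $k$ agrees on $E$ with a coefficient of a representation of dimension $k\nu$.
\end{lemma}
\begin{proof}
Since $G$ does not map onto $\Z$, it is the fundamental group of a finite \emph{tree} of finite groups, with vertex groups $G_v$ and edge groups $G_e$. Write the elements of $E$ as words in the vertex groups, and let $E'$ be the set of all terminal segments of these words, including $1$. Put $F=\bigcup_vG_vE'$ and $\nu=|E'|\prod_v|G_v|$.

If $\Phi$ is $F$-positive, there are linear maps $V_g$, $g\in F$, from $\C^k$ to a Hilbert space such that $V_g^*V_h=\Phi(g^{-1}h)$. Let $H_v$ be the span of the ranges of the $V_g$ with $g\in G_vE'$, and define $H_e$ in the same way. The rule $x\cdot V_g\xi=V_{xg}\xi$ is a representation of $G_v$ on $H_v$, generated by $k|E'|$ vectors. So $H_v$ embeds into the multiple $\widetilde H_v$ of the regular representation of $G_v$ that has dimension $k\nu$. If $e$ joins $v$ and $v'$, then $\widetilde H_v$ and $\widetilde H_{v'}$ are isomorphic over $G_e$. Hence the identity of $H_e$ extends to a $G_e$-equivariant unitary between them. Identifying all $\widetilde H_v$ along the tree gives a representation $\pi$ of $G$. The ranges of the $V_g$ with $g\in E'$ lie in every $H_e$, and induction along the words gives $\pi(g)V_1=V_g$ for $g\in E'$. Thus $\Phi(g)=V_1^*\pi(g)V_1$ on $E$.
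\end{proof}

\begin{definition}
An epimorphism $f\colon G\to G'$ is \emph{$(E,k)$-conservative} if for every $\Phi\in P_k(G)$ there is $\Phi'\in P_k(G')$ with $\Phi=\Phi'\circ f$ on $E$.
\end{definition}

This property persists if $E$ or $k$ is made smaller. We will use the same name for a subset of a group and for its images in quotients.

\begin{proposition}\label{prop:limit}
Let $G_1\to G_2\to\cdots$ be epimorphisms of virtually free groups that are generated by elements of finite order, and let $\Gamma$ be the direct limit. Let $E_1\subset E_2\subset\cdots$ exhaust $G_1$, and assume that $G_n\to G_{n+1}$ is $(E_n,n)$-conservative for all $n$. Let $E\subset\Gamma$ and $k\geq1$.
\begin{enumerate}
\item There is $F\supset E$ such that every $F$-positive function of size $k$ agrees on $E$ with an element of $P_k(\Gamma)$.
\item Assume in addition that for each $n$ there is a virtually free quotient $Q_n$ of $\Gamma$ such that $G_n\to\Gamma\to Q_n$ is $(E_n,n)$-conservative. Then there are $n$ and $r$ such that every element of $P_k(\Gamma)$ agrees on $E$ with a coefficient of an $r$-dimensional representation of $Q_n$. Moreover, $\Gamma$ is residually finite.
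\end{enumerate}
\end{proposition}
\begin{proof}
Choose $n\geq k$ such that the image of $E_n$ contains $E$. For every $m>n$ the map $G_n\to G_m$ is $(E_n,k)$-conservative. So a given $\Phi\in P_k(G_n)$ agrees on $E_n$ with some $\Phi_m\in P_k(G_n)$ that factors through $G_m$. These functions are bounded by $\|\Phi(1)\|$, and a pointwise limit of a subsequence factors through $\Gamma$. Thus $G_n\to\Gamma$ is $(E_n,k)$-conservative.

Apply Lemma \ref{lem:vfree} to $E_n\subset G_n$ to get a set $\widetilde F$, and let $F$ be its image in $\Gamma$. An $F$-positive function pulls back to an $\widetilde F$-positive one. This agrees on $E_n$ with an element of $P_k(G_n)$, hence with one that factors through $\Gamma$. This proves (1).

For (2), pull back to $G_n$, pass to $Q_n$, and apply Lemma \ref{lem:vfree} to $Q_n$. Applying the result to the characteristic function of $\{1\}\subset\Gamma$ shows that every nontrivial element of $\Gamma$ survives in some $Q_n$. So $\Gamma$ is residually finite.
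\end{proof}

\section{Twisting and Folding}\label{sec:twist}

We now look for conservative epimorphisms that are not injective. By a \emph{module} we mean a Hilbert space with a unitary action. All amalgamations are over finite subgroups.

\begin{definition}
A \emph{system} for $G'=A_1*_C\cdots*_CA_r$ is a tuple $(W;H_1,\dots,H_r)$, where $W$ is a $C$-module and $H_i$ is an $A_i$-module containing $W$ as a $C$-submodule. A representation of $G'$ on $H$ \emph{contains} the system if there are $A_i$-equivariant isometries $H_i\to H$ that agree on $W$. We then regard $W$ as a subspace of $H$.

Let $f\colon G\to G'$ be an epimorphism, $E\subset G$ and $\Phi\in P_k(G)$. The system \emph{forces $\Phi$ on $E$} if there is a linear map $V\colon\C^k\to W$ such that every representation $\pi$ containing the system satisfies $V^*\pi(f(g))V=\Phi(g)$ for $g\in E$.
\end{definition}

\begin{lemma}\label{lem:glue}
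Every system is contained in some representation. In particular, if every $\Phi\in P_k(G)$ is forced on $E$ by a system for $G'$, then $f$ is $(E,k)$-conservative.
\end{lemma}
\begin{proof}
Let $\kappa$ be an infinite cardinal with $\kappa\geq\dim H_i$ for all $i$, and add $\kappa$ copies of $\ell^2(A_i)$ to $H_i$. Now every irreducible $C$-module has multiplicity $\kappa$ in each $H_i\ominus W$. So the $H_i$ can be identified by $C$-equivariant unitaries that are the identity on $W$.
\end{proof}

We will use that alternating groups have no small representations: for $n\geq7$, every representation of $\Alt(n)$ of dimension less than $n-1$ is trivial.

\begin{lemma}\label{lem:decay}
Let $d\geq1$, $L=\Alt(d+6)$, $u=(1\,2)(3\,4)$ and $\Lambda=L\setminus\{1,u\}$. There are $m=m(d)\geq1$ and $l_1,\dots,l_m\in\Lambda$ with the following property. Let $\rho$ be the compression of a representation $\pi$ of $L$ to a subspace $W$ of dimension at most $d$, and let $S$ be a contraction on $W$. Then
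$$T=S\rho(l_1)\,S\rho(l_2)\cdots S\rho(l_m)\quad\mbox{satisfies}\quad T^*(1-\rho(u))T\leq\tfrac13 .$$
\end{lemma}
\begin{proof}
Fix an infinite sequence $l_1,l_2,\dots$ in $\Lambda$ in which every finite word occurs infinitely often. Put $T_l=S\rho(l)$ and
$$h_m(\rho,S)=\|(1-\rho(u))^{1/2}\,T_{l_1}\cdots T_{l_m}\|.$$
In each dimension the pairs $(\rho,S)$ form a compact set, since $\rho$ ranges over the positive definite functions with $\rho(1)=1$. The $h_m$ are continuous and decrease with $m$. By Dini's theorem it suffices to prove $h_m(\rho,S)\to0$ for one fixed pair.

For a product $P$ of operators $T_l$ with $l\in\Lambda$, let $I(P)=\ker(1-P^*P)$ be the space of vectors whose norm is preserved by $P$. Let $W_0$ be the intersection of all $I(P)$. Each $T_l$ maps $W_0$ isometrically into itself, hence onto itself. As $T_l^*T_l=1$ on $W_0$, the space $W_0$ reduces $T_l$.

Choose $P$ such that $I(P)\cap W_0^\perp$ has minimal dimension. Suppose it contains a vector $v\neq0$. Then $0\neq Pv\in W_0^\perp$, so $\|P'Pv\|<\|v\|$ for some product $P'$. Since $I(P'P)\subset I(P)$, this contradicts minimality. So $P$ has norm less than one on $W_0^\perp$, and therefore $T_{l_1}\cdots T_{l_m}\to0$ on $W_0^\perp$.

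For $v\in W_0$ and $l\in\Lambda$ we have $\|S\rho(l)v\|=\|\pi(l)v\|$. It follows that $\pi(l)v=\rho(l)v=S^*T_lv$. Thus $\pi(l)W_0=S^*W_0$ does not depend on $l\in\Lambda$, and $W_0$ is invariant under $\Lambda^{-1}\Lambda=L$. Since $\dim W_0\leq d$, the group $L$ acts trivially on $W_0$. So $1-\rho(u)$ vanishes on $W_0$, and $h_m(\rho,S)\to0$.
\end{proof}

The dilation in the next lemma is a variant of the one behind Boca's free product of completely positive maps \cite{Bo}. We modify it so that the part of a vector that has left $W$ is fixed by $u$.

\begin{lemma}\label{lem:small}
Let $Y=A*_DA'$ and $s\in A'\setminus D$, and assume that $A$ contains a copy of $L=\Alt(d+6)$ that centralizes $D$. In the notation of Lemma \ref{lem:decay}, put $w_0=sl_1sl_2\cdots sl_m$. Then every system $(W;H,H')$ for $Y$ with $\dim W\leq d$ is contained in a representation in which
$$\langle(1-u)w_0v,w_0v\rangle\leq\tfrac13\|v\|^2\quad\mbox{for all }v\in W.$$
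\end{lemma}
\begin{proof}
Since $L$ has trivial center, $L\cap D=1$. So $\Lambda$ is disjoint from $D_u=D\times\gen u$. Define $D$-modules by $U_1=H\ominus W$, $U_1'=H'\ominus W$ and
$$U_{j+1}=\big(\Ind_{D_u}^AU_j'\big)\ominus U_j',\qquad U_{j+1}'=\big(\Ind_D^{A'}U_j\big)\ominus U_j,$$
where $u$ acts trivially on $U_j'$. Put $U=\bigoplus_jU_j$ and $U'=\bigoplus_jU_j'$. The decompositions
$$W\oplus U\oplus U'=H\oplus\bigoplus_j\Ind_{D_u}^AU_j'=H'\oplus\bigoplus_j\Ind_D^{A'}U_j$$
define actions of $A$ and $A'$ that agree on $D$. This is a representation of $Y$ containing the system, and $u$ fixes $U'$ pointwise.

An element $l\in\Lambda$ maps $U'$ into $U$ and $W$ into $W\oplus U$. The element $s$ maps $U$ into $U'$ and $W$ into $W\oplus U'$. Let $\rho(l)$ and $S$ be the compressions of $l$ and $s$ to $W$. Then $w_0v\in Tv+U'$ for $v\in W$, with $T$ as in Lemma \ref{lem:decay}. The self-adjoint operator $1-u$ kills $U'$, so the left hand side of the claim equals $\langle(1-\rho(u))Tv,Tv\rangle$.
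\end{proof}

The epimorphisms that we use are of the following type. In the language of \cite{Du98}, they combine folds with a vertex morphism.

\begin{definition}
Let $G=X*_CY$, and let $B\leq Y$ be a finite subgroup that is normalized by $C$ and satisfies $B\cap C=1$. An \emph{enlargement of $X$ along $B$} is a group $X'$ generated by a copy of $X$ and a copy of $BC$, in which the two copies of $C$ are identified, and which has a retraction onto $X$ that kills $B$. The natural epimorphism $q\colon G\to X'*_{BC}Y$ is called a \emph{fold along $B$}.
\end{definition}

\begin{remark}\label{rem:kernel}
The kernel of the retraction is the normal closure of $B$ in $X'$. Moreover, the retraction and the quotient map on $Y$ combine to a homomorphism $X'*_{BC}Y\to G/\ncl B$. This shows $\ker q\subset\ncl B$.
\end{remark}

We need particular generators of alternating groups. They come from a coset diagram, as in \cite{Co}. Let $p=3t+1\geq19$ be a prime, so that $t$ is even. On the set $\Omega_p=\{a_i,b_i,c_i\mid1\leq i\leq t\}\cup\{\infty\}$ consider the even permutations
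$$\bar y=\prod_{i=1}^t(a_i\ b_i\ c_i),\qquad\bar z=(b_1\ a_2)(b_2\ a_3)\cdots(b_{t-1}\ a_t)(b_t\ \infty).$$

\begin{lemma}
The permutations $\bar y$ and $\bar z$ generate $\Alt(\Omega_p)$.
\end{lemma}
\begin{proof}
The group that they generate is transitive of prime degree, hence primitive. Composing from right to left, one finds
$$\bar z\bar y\bar z\bar y^2=(a_2\ b_1)(c_{t-1}\ \infty\ c_t\ b_t)\prod_{i=3}^t(a_i\ b_{i-1}\ c_{i-2}).$$
The sixth power of this element has support $\{c_{t-1},\infty,c_t,b_t\}$. Its conjugates by $\bar y$ and by $\bar z\bar y$ have supports $\{a_{t-1},\infty,a_t,c_t\}$ and $\{b_{t-2},b_t,b_{t-1},c_t\}$. These meet in exactly one point, so the commutator of the two conjugates is a $3$-cycle. By Jordan's theorem \cite[Theorem 3.3A]{DM}, a primitive group with a $3$-cycle contains the alternating group.
\end{proof}

It follows that
$$M_p=\Z/3\times\Alt(\Omega_p)$$
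is generated by $y=(1,\bar y)$ and $z=(0,\bar z)$. It retracts onto $\gen y$ with kernel $\Alt(\Omega_p)$. The subgroup $K_p=\Alt(\{c_2,\dots,c_t\})$ of this kernel commutes with $z$. Note that $K_{19}\cong\Alt(5)$.

Suppose that $G=X*_CY$, and that $y\in X\setminus C$ and $z\in Y\setminus C$ centralize $C$ and have orders $3$ and $2$. Let $M$ be a finite group with generators of the same names and orders, which has a retraction onto $\gen y$ killing $z$. Then
$$X[M]=X*_{C\times\gen y}(C\times M)$$
is an enlargement of $X$ along $\gen z$. We write $C'=C\times\gen z$. The next lemma says that a system survives the fold defined by $M_p$, provided that $z$ does not move $W$ too much. No assumption on the action of $y$ is needed.

\begin{lemma}\label{lem:fold}
Let $(W;H_X,H_Y)$ be a system for $X*_CY$ with $\dim W<\infty$, and assume that the compression $R$ of $1-z$ to $W$ satisfies $R\leq\frac13$. Then there is a system $(H_Y;H',H_Y)$ for $X[M_p]*_{C'}Y$ such that
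\begin{enumerate}
\item every representation containing it pulls back to a representation of $X*_CY$ containing $(W;H_X,H_Y)$,
\item $K_p$ fixes $H_Y\subset H'$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\colon H_X\to W$ be the orthogonal projection, and put $o=b_1$. Define
$$\theta\colon H_X\to\ell^2(\Omega_p)\otimes W,\qquad\theta(\xi)=\sum_{i=0}^2\delta_{\bar y^io}\otimes R^{1/2}Py^{-i}\xi .$$
The operator $R\geq0$ commutes with $C$, so $\theta$ is $C\times\gen y$-equivariant. It is a contraction since $R\leq\frac13$. Consider the $C\times M_p$-module
$$H_M=\big(\ell^2(\Omega_p)\otimes W\big)\oplus H_X,$$
where $M_p$ permutes $\Omega_p$ and acts on $H_X$ through the retraction onto $\gen y$. Then $J\xi=\theta\xi\oplus(1-\theta^*\theta)^{1/2}\xi$ defines a $C\times\gen y$-equivariant isometry $H_X\to H_M$.

The permutation $\bar z$ fixes $\bar yo=c_1$ and $\bar y^2o=a_1$, and it sends $o$ to $a_2$. So for $v,v'\in W$ we get $(1-z)Jv=(\delta_o-\delta_{a_2})\otimes R^{1/2}v$, and
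\begin{equation}\label{eq:match}
\langle(1-z)Jv,Jv'\rangle=\langle Rv,v'\rangle .
\end{equation}
Also, $K_p$ fixes $JW$ pointwise.

By Lemma \ref{lem:glue} there is an $X[M_p]$-module $H$ containing $H_X$ as an $X$-submodule and $H_M$ as a $C\times M_p$-submodule, with $H_X$ identified with $JH_X$. By \eqref{eq:match}, the compression of $z$ to $W$ is the same in $H$ as in $H_Y$. So the identity of $W$ extends to a $C'$-equivariant unitary between the spaces $W+zW$ formed in $H$ and in $H_Y$. We call both of them $W'$. Since $K_p$ commutes with $z$, it fixes $W'\subset H$. Now set
$$H'=H\oplus\Ind_{C'\times K_p}^{X[M_p]}(H_Y\ominus W'),$$
where $K_p$ acts trivially on $H_Y\ominus W'$. Then $H'$ contains $H_Y$ as a $C'$-submodule that is fixed by $K_p$. Statement (1) holds because the two inclusions $W\subset H_X\subset H'$ and $W\subset H_Y\subset H'$ coincide.
\end{proof}

We achieve the hypothesis of Lemma \ref{lem:fold} for all relevant systems at once by applying an automorphism. If $w\in Y$ centralizes $C$, the \emph{Dehn twist} $\alpha_w$ is the automorphism of $X*_CY$ that fixes $Y$ pointwise and maps $x\in X$ to $w^{-1}xw$. We say that a subset $E$ of an iterated amalgam has \emph{weight at most $\lambda$} if its elements can be written as words in the factors, using fewer than $\lambda$ letters altogether.

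\begin{proposition}\label{prop:twist}
Let $G=X*_CY$, where $Y=A*_DA'$. Assume that $C$ is centralized by a subgroup $\Alt(N)\leq A$, by an element $y\in X\setminus C$ of order $3$, and by an element $s\in A'\setminus D$. Let $z\in\Alt(N)$ be a double transposition, and assume that $D=C$ or $D=C'$. Let $E\subset G$ have weight at most $\lambda$ with respect to $X,A,A'$, and let
$$d\geq k|D|\lambda,\qquad N\geq d+10 .$$
Then there is a product $w$ of $2m(d)+1$ elements of $A\cup A'$, centralizing $C$, such that
$$f=q\circ\alpha_w\colon G\to X[M_{19}]*_{C'}Y$$
is $(E,k)$-conservative. More precisely, every $\Phi\in P_k(G)$ is forced on $E$ by a system of the form $(H_Y;H',H_Y)$ in which $K_{19}$ fixes $H_Y\subset H'$ pointwise.
\end{proposition}
\begin{proof}
Let $L\leq\Alt(N)$ be the alternating group on $d+6$ points that are fixed by $z$. It centralizes $D$. Let $u\in L$ and $w_0$ be as in Lemma \ref{lem:small}. Choose $l\in\Alt(N)$ with $lul^{-1}=z$, and put $w=lw_0$.

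Let $\Phi=V^*\pi(\cdot)V$, where $\pi$ acts on $H$. Fix words for the elements of $E$ as in the definition of weight. Let $W\subset H$ be the span of the spaces $\pi(cg)V\C^k$, where $c\in D$ and $g$ is a possibly empty terminal segment of one of the words. Then $\dim W\leq d$. Apply Lemma \ref{lem:small} to the system $(W;H,H)$ for $A*_DA'$, and call the resulting $Y$-module $H_Y$.

Consider the system $\mathcal S=(W;H,H_Y)$ for $X*_CY$. If $xg$ is a terminal segment with first letter $x$, then $x$ maps $\pi(g)V\xi\in W$ to $\pi(xg)V\xi\in W$ in every representation containing $\mathcal S$. So in any such representation, the coefficient defined by $V$ equals $\Phi$ on $E$.

Let $\mathcal S_w$ be the system obtained from $\mathcal S$ by embedding $W$ into $H_Y$ via $v\mapsto wv$ instead. This embedding is $C$-equivariant, and
$$\langle(1-z)wv,wv\rangle=\langle(1-u)w_0v,w_0v\rangle\leq\tfrac13\|v\|^2 .$$
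So Lemma \ref{lem:fold} applies to $\mathcal S_w$ and gives a system $(H_Y;H',H_Y)$. Let $\sigma$ be a representation containing it. Then $\tau=\sigma\circ q$ contains $\mathcal S_w$. That is, there are an $X$-equivariant isometry $i_X$ on $H$ and a $Y$-equivariant isometry $i_Y$ on $H_Y$ with $i_X(v)=i_Y(wv)$ for $v\in W$. Now $\tau(w)^{-1}i_X$ and $i_Y$ agree on $W$, and they are equivariant for $\tau\circ\alpha_w=\sigma\circ f$. Thus $\sigma\circ f$ contains $\mathcal S$. So the new system forces $\Phi$ on $E$, by means of $V\colon\C^k\to W\subset H_Y$.
\end{proof}

\section{Tripods and Silent Subgroups}\label{sec:silent}

To iterate Proposition \ref{prop:twist} we have to restore its hypotheses, with a much larger alternating group. We will work with amalgams of three factors.

\begin{definition}
A \emph{tripod} is a group with a decomposition $G=A_0*_CA_1*_CA_2$, where the \emph{arms} $A_i$ are infinite virtually free groups and the \emph{core} $C$ is finite. It is \emph{$d$-prepared} if $C$ is centralized by given elements $y_1\in A_1\setminus C$ and $y_2\in A_2\setminus C$ of order $3$, and by a given subgroup $L\cong\Alt(N)$ of $A_0$ with
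$$N\geq2(4m(d)+3)d+10 .$$
\end{definition}

For the rest of this section we fix a group $G$, a set $E\subset G$ and $k\geq1$. All tripods come with an epimorphism from $G$.

\begin{definition}
A subgroup $B$ of an arm $A_j$ of a tripod is \emph{silent} if every $\Phi\in P_k(G)$ is forced on $E$ by a system $(W;H_0,H_1,H_2)$ in which $B$ fixes $W\subset H_j$ pointwise.
\end{definition}

If a tripod has a silent subgroup, then the epimorphism from $G$ onto it is $(E,k)$-conservative, by Lemma \ref{lem:glue}.

\begin{proposition}\label{prop:create}
Let $G$ be a $d$-prepared tripod, let $E$ have weight at most $\lambda$, and assume $d\geq k|C|\lambda$. Let $z\in L$ be a double transposition. Then there is an epimorphism from $G$ onto the tripod
$$A_0*_{C'}A_1[M_{19}]*_{C'}A_2[M_{19}],\qquad C'=C\times\gen z,$$
for which the subgroup $K_{19}$ of the last arm is silent. It is composed of two folds along $\gen z$, each preceded by a Dehn twist that fixes $A_0$ pointwise.
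\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:twist} with $(X,A,A')=(A_1,A_0,A_2)$, $D=C$, $y=y_1$ and $s=y_2$. We get an $(E,k)$-conservative epimorphism onto
$$A_1[M_{19}]*_{C'}(A_0*_CA_2)=A_2*_C\big(A_0*_{C'}A_1[M_{19}]\big).$$
The image of $E$ has weight at most $(4m(d)+3)\lambda$. So we can apply the proposition again, with $(X,A,A')=(A_2,A_0,A_1[M_{19}])$, $D=C'$, $y=y_2$, $s=y_1$, and with $2(4m(d)+3)d$ in place of $d$. A representation contains the resulting system $(H_Y;H',H_Y)$ if and only if it contains the system $(H_Y;H_Y,H_Y,H')$ for the tripod.
\end{proof}

Let $B$ be a finite subgroup of the arm $A_j$ of a tripod, which is normalized by the core $C$ and satisfies $B\cap C=1$. Replace each of the other two arms $A_i$ by a virtually free enlargement $A_i'$ along $B$. This is a fold along $B$, and the result is a tripod with core $BC$. From now on all folds are of this form. Along a silent subgroup, no twist is needed.

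\begin{lemma}\label{lem:silent}
Assume that $B$ is contained in a silent subgroup $\widetilde B\leq A_j$. Then $\widetilde B$ remains silent after a fold along $B$. For $i\neq j$, the kernel of the retraction $A_i'\to A_i$ is silent as well.
\end{lemma}
\begin{proof}
Let $(W;H_0,H_1,H_2)$ force $\Phi$ on $E$, with $W\subset H_j$ fixed by $\widetilde B$. For $i\neq j$, let $A_i'$ act on $H_i$ through the retraction. Then $B$ fixes $W$ in all three modules, so we have a system for the new tripod. A representation containing it pulls back to one containing the old system. So it still forces $\Phi$ on $E$, and the groups in question fix $W$.
\end{proof}

\begin{definition}
A \emph{lamp group} in a tripod with core $C$ is a subgroup $B=S^\Omega$ of an arm, where $S$ is a non-abelian finite simple group, $\Omega$ is a nonempty finite $C$-set, and conjugation by $C$ acts on $S^\Omega$ by permuting the coordinates.
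\end{definition}

An inner automorphism of $S^\Omega$ that is a permutation of coordinates is trivial. Since $S^\Omega$ has trivial center, it follows that
\begin{equation}\label{eq:lamp}
B\cap C=1,\quad\mbox{and every element of $BC$ that centralizes $B$ lies in $C$.}
\end{equation}
Let $B=S^\Omega\leq A_j$ be a lamp group. For $i\neq j$, choose a finite quotient $\bar A_i$ of $A_i$ in which $C$ embeds as a proper subgroup, and put
$$\Theta_i=\bar A_i\times_C\Omega\supset\Omega,\qquad A_i'=S^{\Theta_i}\rtimes A_i .$$
This is a virtually free enlargement along $B$. We call the resulting fold a \emph{lamp fold}. The groups
$$B_i=S^{\Theta_i\setminus\Omega}\leq A_i'\qquad(i\neq j)$$
commute with $B$, so they are lamp groups for the new core $BC$. We call them the \emph{successors} of $B$. If $B$ is silent, then so are its successors, by Lemma \ref{lem:silent}.

\begin{remark}\label{rem:choice}
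Since $A_i$ is infinite and residually finite, we can choose $\bar A_i$ so that the new core has arbitrarily many orbits on $\Theta_i\setminus\Omega$. Given $x\in A_i\setminus C$, we can also ensure that the image of $x$ in $\bar A_i$ lies outside of $C$. Then $x\Omega\cap\Omega=\emptyset$, and so $xBx^{-1}\subset B_i$.
\end{remark}

The remainder of this section is only needed to produce simple groups. Call a subgroup of a group \emph{ample} if each of its nontrivial elements normally generates the whole group. Epimorphisms map ample subgroups to ample subgroups. A product of non-abelian simple subgroups is ample as soon as each factor contains a normal generator. In particular, the successors of an ample lamp group $B$ are ample, since their factors are conjugate to factors of $B$.

\begin{lemma}\label{lem:ample}
If the core $C$ and a lamp group $B$ are ample, then so is $BC$.
\end{lemma}
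\begin{proof}
Let $x\in BC\setminus C$. By \eqref{eq:lamp} there is $b\in B$ with $1\neq xbx^{-1}b^{-1}\in B$, and this commutator lies in the normal closure of $x$.
\end{proof}

\begin{proposition}\label{prop:normal}
Consider a tripod with ample core and a silent ample lamp group, and let $g$ be an element of it. After finitely many lamp folds we reach a tripod with ample core and a silent ample lamp group, in which $g$ is either trivial or a normal generator.
\end{proposition}
\begin{proof}
A \emph{step} consists of a lamp fold along the given lamp group, which is then replaced by one of its successors. By Lemmas \ref{lem:silent} and \ref{lem:ample}, steps preserve the hypotheses. If $g$ lies in the core after some sequence of steps, we are done. So assume that this never happens.

Among all tripods that can be reached, pass to one in which $g$ is a product $x_\ell\cdots x_1$ of the smallest possible number of elements of arms. Then consecutive letters lie in different arms, and no letter lies in the core, now or after further steps. After at most one more step, the lamp group $B^{(0)}$ and $x_1$ lie in different arms. By Remark \ref{rem:choice} we can now perform $\ell$ steps such that the $i$-th lamp group $B^{(i)}$ lies in the arm of $x_i$ and contains $x_iB^{(i-1)}x_i^{-1}$.

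Let $C$ be the final core and let $1\neq b\in B^{(0)}$. Then $b\in C$ and $gbg^{-1}\in B^{(\ell)}$. Since $B^{(\ell)}\cap C=1$, the commutator $gbg^{-1}b^{-1}$ is a nontrivial element of the ample group $B^{(\ell)}C$. So $g$ is a normal generator.
\end{proof}

\section{Simple Groups and Residually Finite Groups}\label{sec:main}

We now construct a sequence of tripods $G_1\to G_2\to\cdots$. There are two versions of the construction, which we call the \emph{simple} and the \emph{residually finite} one.

Let $N=6(4m(3)+3)+10$, and let $C\leq\Alt(N+3)$ be generated by a $3$-cycle. Let $G_1$ be the tripod with core $C$ whose arms are three copies of $\Alt(N+3)*_C\Alt(N+3)$. It is generated by elements of finite order. Using the alternating groups on the $N$ points fixed by $C$, we see that $G_1$ is $3$-prepared. Since $G_1$ is generated by six simple groups containing $C$, both $C$ and $L$ are ample. Fix an enumeration $g_1,g_2,\dots$ of $G_1$ and an exhaustion $\{1\}=E_1\subset E_2\subset\cdots$ by finite sets.

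The following condition holds for $n=1$, and we will maintain it.
\begin{enumerate}
\item[$(*)_n$] The tripod $G_n$ is $d$-prepared and $E_n$ has weight at most $\lambda$ in $G_n$, for some $d$ and $\lambda$ with $d\geq n|C|\lambda$. In the simple version, the core $C$ and the distinguished alternating group $L=L_n$ are ample.
\end{enumerate}
Assume $(*)_n$. We pass to $G_{n+1}$ in four stages, which together form the \emph{$n$-th round}. Silence refers to $G=G_n$, $E=E_n$ and $k=n$.

\vspace{0.2cm}

\emph{Stage 1.} Apply Proposition \ref{prop:create}. We get a tripod with the silent lamp group $S=K_{19}\cong\Alt(5)$. In the simple version the new core lies in $L_nC$, so it is ample by Lemma \ref{lem:ample}. The group $S$ is then ample too, since it lies in the simple group $\Alt(\Omega_{19})$, which contains the normal generator $z$.

\emph{Stage 2.} In the simple version, apply Proposition \ref{prop:normal} to $g_n$. In the residually finite version, do nothing.

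\emph{Stage 3.} Perform a lamp fold along the current lamp group, such that a successor $S^\Omega\leq A_j$ has at least $n+2$ orbits of the new core in $\Omega$. Note that $S^\Omega$ is silent and lies in a finite normal subgroup of $A_j$. Write $\Omega=\Omega'\sqcup O_1\sqcup O_2$ with two orbits $O_1,O_2$, and perform a lamp fold along $S^{\Omega'}$. In the resulting tripod,
\begin{equation}\label{eq:ends}
\mbox{every arm has a finite normal subgroup containing $S^{\Omega'}$, and $|S^{\Omega'}|>n$.}
\end{equation}

\emph{Stage 4.} Denote the present core and arms again by $C$ and $A_i$. The arm $A_j$ contains the lamp group $S^{O_1}\times S^{O_2}$, which is silent by Lemma \ref{lem:silent}. Each of the other two arms contains a successor of $S^{\Omega'}$. The nontrivial constant functions in a lamp group centralize $C$ and lie outside of $C$. Choose an involution $z$ among the constant functions in $S^{O_1}$. In the same way choose elements $y_j\in S^{O_2}$ and $y_i\in A_i$, for $i\neq j$, of order $3$. Now fold along $\gen z$, using $y_i$ to form the enlargements $A_i[M]$ for $i\neq j$. Here
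$$M=\begin{cases}M_p&\mbox{in the simple version,}\\ \Z/3\times\Z/2\times\Alt(\Omega_p)&\mbox{in the residually finite version.}\end{cases}$$
In the second case the generators are $y=(1,0,\bar y)$ and $z=(0,1,\bar z)$. The result is the tripod $G_{n+1}$, with core $C\times\gen z$.

\vspace{0.2cm}

Let us check $(*)_{n+1}$. The element $y_j$ centralizes the new core, and it lies outside of it by \eqref{eq:lamp}. The other two arms contain copies of $K_p$, which centralize the new core and intersect it trivially. We take one of them as $L_{n+1}$, pick an element of order $3$ in the other, and renumber the arms. The order of the new core does not depend on $p$. Nor does a bound for the weight of $E_{n+1}$, since the last fold maps arms into arms. So the numerical condition holds for every sufficiently large prime $p\equiv1 \pmod 3$. In the simple version the new core lies in the ample group $S^{O_1}C$, and $L_{n+1}$ is ample because it lies in a simple group containing $z$.

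By Lemma \ref{lem:silent}, the tripod $G_{n+1}$ has a silent subgroup. So $G_n\to G_{n+1}$ is $(E_n,n)$-conservative. Let $\Gamma$ be the direct limit of the $G_n$.

\begin{lemma}\label{lem:geom}
In both versions, $\Gamma$ is finitely generated and one-ended, contains a non-abelian free group, and is not finitely presented. Each version yields $2^{\aleph_0}$ isomorphism classes of groups.
\end{lemma}
\begin{proof}
Every twist and every fold in the construction maps each of the three factors injectively into a conjugate of one of the three factors of the next group. So all arms of all the tripods embed into $\Gamma$. In particular, the finitely generated group $\Gamma$ contains a non-abelian free group.

Suppose that $\Gamma$ has more than one end. By Stallings' theorem \cite{St}, it acts on a tree without inversions and without a global fixed vertex, such that all edge stabilizers have order at most some $n$. A finite subgroup of order greater than $n$ then fixes exactly one vertex. Consider \eqref{eq:ends} in the $n$-th round, and let $v$ be the vertex fixed by $S^{\Omega'}$. Then $v$ is the unique fixed vertex of a normal subgroup of each arm. So all three arms fix $v$. They generate $\Gamma$, a contradiction. If $\Gamma$ were finitely presented, it would be equal to some $G_n$, but no virtually free group is one-ended.

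In each round there are infinitely many possible choices of $p$. The subgroup generated by $y_i$ and $z$, for $i\neq j$, is specified before $p$ is chosen, and its image in $\Gamma$ is isomorphic to $M$. So two runs of the construction that first differ in a choice of $p$ give different kernels of $G_1\to\Gamma$. Hence there are $2^{\aleph_0}$ kernels. Since $G_1$ is finitely generated, it has only countably many homomorphisms to any given countable group, and the last claim follows.
\end{proof}

\begin{theorem}\label{thm:simple}
There are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated infinite simple groups $\Gamma$ with the following property. For every finite set $E\subset\Gamma$ and every $k\geq1$ there is a finite set $F\subset\Gamma$ such that every $a=a^*\in{\rm M}_k(\C[\Gamma])$ that is supported in $E$ and positive semidefinite in all unitary representations lies in $\Sigma^2_{F,k}$.
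\end{theorem}
\begin{proof}
Use the simple version. By Stage 2, the image of each $g_n$ in $\Gamma$ is trivial or a normal generator. So $\Gamma$ is simple. The rest follows from Lemma \ref{lem:geom}, Proposition \ref{prop:limit}(1) and Lemma \ref{lem:dual}.
\end{proof}

\begin{remark}
Finitely generated linear groups are residually finite, by Malcev's theorem. So every finite dimensional representation of these groups is trivial. For $g\neq1$, the element $-(1-g)^*(1-g)$ vanishes in all such representations and is not a sum of hermitian squares. Thus the two properties from the introduction are different.
\end{remark}

\begin{theorem}\label{thm:rf}
There are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated, one-ended, residually finite groups $\Gamma$ with the following property. For every finite set $E\subset\Gamma$ and every $k\geq1$ there are a finite set $F\subset\Gamma$ and $r\geq1$ such that every $a=a^*\in{\rm M}_k(\C[\Gamma])$ that is supported in $E$ and positive semidefinite in all unitary representations of dimension $r$ lies in $\Sigma^2_{F,k}$.
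\end{theorem}
\begin{proof}
Use the residually finite version. Let $Q_n$ be the tripod obtained by using $\Z/3\times\Z/2$ in place of $M$ in Stage 4 of the $n$-th round. By Lemma \ref{lem:silent}, the map $G_n\to Q_n$ is $(E_n,n)$-conservative. It factors through an epimorphism $G_{n+1}\to Q_n$ that kills $L_{n+1}$.

We claim that this epimorphism factors through $\Gamma$. The first two folds of the next round are along a subgroup of $L_{n+1}$. Every later fold is along a subgroup of the kernel of a retraction that belongs to a preceding fold performed after $G_{n+1}$. By Remark \ref{rem:kernel} and induction, all of these subgroups, and hence the kernels of all of these folds, lie in the normal closure of the image of $L_{n+1}$. The twists are automorphisms, and each fixes the subgroup along which the subsequent fold is performed. So the kernel of $G_{n+1}\to\Gamma$ lies in $\ncl{L_{n+1}}$, as claimed.

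Now both parts of Proposition \ref{prop:limit} apply, and we conclude with Lemmas \ref{lem:dual} and \ref{lem:geom}.
\end{proof}

The degree bounds have consequences for the full group $C^*$-algebra.

\begin{corollary}
Let $\Gamma$ be as in Theorem \ref{thm:simple} or Theorem \ref{thm:rf}, and let $a\in\C[\Gamma]$. If the coefficients of $a$ are algebraic, then so is its norm in $C^*(\Gamma)$. If $a=a^*$, then its spectrum in $C^*(\Gamma)$ is a finite union of points and intervals.
\end{corollary}
\begin{proof}
For a suitable $F$, the number $\|a\|^2$ is the least $t$ with $t-a^*a\in\Sigma^2_{F,1}$. If $a=a^*$, then $t\in\R$ lies outside of the spectrum if and only if $(a-t)^2-\epsilon\in\Sigma^2_{F,1}$ for some $\epsilon>0$. The cone $\Sigma^2_{F,1}$ is semialgebraic and defined over $\mathbb Q$, so both claims follow by quantifier elimination.
\end{proof}

Netzer and Thom approach the Positivstellensatz through \emph{generalized representations}. These are unitary actions on inner product spaces over $\bC=\bR[i]$, where $\bR\supset\R$ is real closed. They point out that their proof for free groups extends to any group whose generalized representations can be approximated on finitely many vectors by finite dimensional ones \cite[Section 6]{NT}. The residually finite groups constructed above satisfy this condition without any error.

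\begin{corollary}
Let $\Gamma$ come from the residually finite version of the construction. For every finite $E\subset\Gamma$ and $k\geq1$ there is $r$ with the following property. For every generalized representation $\pi$ over any $\bC$ and all vectors $\xi_1,\dots,\xi_k$, there are a homomorphism $\sigma\colon\Gamma\to U_r(\bC)$ and $\eta_1,\dots,\eta_k\in\bC^r$ with
$$\langle\pi(g)\xi_j,\xi_i\rangle=\langle\sigma(g)\eta_j,\eta_i\rangle\quad\mbox{for all }g\in E\mbox{ and all }i,j.$$
\end{corollary}
\begin{proof}
By Proposition \ref{prop:limit} there are $F$, $n$ and $r$ such that every $F$-positive function of size $k$ agrees on $E$ with a coefficient of an $r$-dimensional representation of $Q_n$. Since $Q_n$ is finitely presented, this is a first order statement about $\R$. By Tarski's transfer principle it holds over $\bR$. The left hand side of the claimed identity defines an $F$-positive function over $\bC$.
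\end{proof}

We have not classified the groups with an exact Positivstellensatz. Our results show that a description of the finitely generated ones cannot be a countable list, and cannot rely on splittings over finite subgroups or on finite dimensional representations. On the other hand, the construction depends on finite subgroups of unbounded order and on infinitely many relations, each of which can only be detected by large matrices or on large supports. It also keeps the arms embedded, so it never produces amenable groups. We end with the question that it most directly suggests.

\begin{question}
Is there an infinite simple group that is finitely presented, or finitely generated and torsion-free, and for which every positive element of the group algebra is a sum of hermitian squares?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bo} F. Boca, \emph{Free products of completely positive maps and spectral sets}, J. Funct. Anal. \textbf{97} (1991), 251--263.

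\bibitem{Co} M. Conder, \emph{Generators for alternating and symmetric groups}, J. London Math. Soc. (2) \textbf{22} (1980), 75--86.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, New York, 1996.

\bibitem{DKMV} M. Dritschel, I. Klep, S. McCullough and J. Vol\v{c}i\v{c}, \emph{Addendum to ``Factoring non-negative operator valued trigonometric polynomials in two variables''}, arXiv:2608.23073.

\bibitem{Du93} M. J. Dunwoody, \emph{An inaccessible group}, Geometric group theory, Vol. 1, London Math. Soc. Lecture Note Ser. 181, Cambridge University Press, 1993, 75--78.

\bibitem{Du98} M. J. Dunwoody, \emph{Folding sequences}, The Epstein Birthday Schrift, Geom. Topol. Monogr. \textbf{1} (1998), 139--158.

\bibitem{JKLM} A. Jindal, I. Klep, J. Levenson and S. McCullough, \emph{Fej\'er--Riesz factorization for free products}, arXiv:2611.08554.

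\bibitem{KPS} A. Karrass, A. Pietrowski and D. Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem{Mc} S. McCullough, \emph{Factorization of operator-valued polynomials in several non-commuting variables}, Linear Algebra Appl. \textbf{326} (2001), 193--203.

\bibitem{MSZ} A. Mehta, W. Slofstra and Y. Zhao, \emph{Positivity is undecidable in tensor products of free algebras}, arXiv:2312.05617.

\bibitem{Mi} A. Minasyan, \emph{New examples of groups acting on real trees}, J. Topol. \textbf{9} (2016), 192--214.

\bibitem{NT} T. Netzer and A. Thom, \emph{Real closed separation theorems and applications to group algebras}, Pacific J. Math. \textbf{263} (2013), 435--452.

\bibitem{Oz} N. Ozawa, \emph{Noncommutative real algebraic geometry of Kazhdan's property (T)}, J. Inst. Math. Jussieu \textbf{15} (2016), 85--90.

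\bibitem{Ru} W. Rudin, \emph{The extension problem for positive-definite functions}, Illinois J. Math. \textbf{7} (1963), 532--539.

\bibitem{SS} Y. Savchuk and K. Schm\"udgen, \emph{Positivstellens\"atze for algebras of matrices}, Linear Algebra Appl. \textbf{436} (2012), 758--788; arXiv:1004.1529.

\bibitem{Sch00} C. Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1039--1069.

\bibitem{Sch05} C. Scheiderer, \emph{Non-existence of degree bounds for weighted sums of squares representations}, J. Complexity \textbf{21} (2005), 823--844.

\bibitem{Sch06} C. Scheiderer, \emph{Sums of squares on real algebraic surfaces}, Manuscripta Math. \textbf{119} (2006), 395--410.

\bibitem{St} J. Stallings, \emph{Group theory and three-dimensional manifolds}, Yale Mathematical Monographs 4, Yale University Press, New Haven, 1971.

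\end{thebibliography}

\end{document}
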